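\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem-nonumber}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Co}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Singularity types on components of Springer fibers]
{On the singularity types occurring on the irreducible components of Springer fibers}
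\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Springer fibers; Lagrangian singularities; quotient singularities; punctual Hilbert scheme}

\begin{abstract}
Let $u$ be a nilpotent element of a complex semisimple Lie algebra and let $\K$ be an irreducible component of its Springer fiber. We ask which singularities can occur on $\K$, up to a smooth factor. We give the answer for irreducible hypersurface singularities, for rational surface singularities and for quotient singularities. Those which occur are, respectively, the cusps $x^a=y^b$, the cone over the twisted cubic, and the powers of this cone. All of them occur in $\Sl_n$. In particular Murphy's law, in the sense of smooth equivalence, fails for the components of Springer fibers, while a component in $\Sl_n$ can be singular in codimension one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The components of $\B_u$ and their singularities}
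\label{1.1}

Let $G$ be a connected complex semisimple group with Lie algebra $\mathfrak g$ and let $u\in\mathfrak g$ be nilpotent. The Springer fiber $\B_u$ is the reduced variety of Borel subalgebras containing $u$. If $\mathfrak g=\Sl_n$, it consists of the $u$-stable complete flags of $\Co^n$. In this case we write $J(u)$ for the partition of $n$ formed by the sizes of the Jordan blocks of $u$. If its Young diagram has columns of lengths $\lambda_1^*,\lambda_2^*,\ldots$, then by \cite[\S II.5]{Sp} every component of $\B_u$ has dimension
\begin{equation}\label{dim}
\dim\B_u=\sum_i\frac{\lambda_i^*(\lambda_i^*-1)}2 .
\end{equation}

J.A. Vargas \cite{V} and N. Spaltenstein \cite{Sp} found a singular component for $J(u)=(2,2,1,1)$. L. Fresse \cite{Fr} determined the singular components in $\Sl_n$ when $u^2=0$, and L. Fresse and A. Melnikov \cite{FM} listed the Jordan forms for which a singular component exists. Less is known about the nature of the singularities. N. Perrin and E. Smirnov \cite{PS} proved that for $u^2=0$, in types $A$ and $D$, the components are normal and have rational singularities. The normality of the closely related conormal varieties of Schubert varieties is studied by E. Bogdanova and D. Lee \cite{BL}.

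One may ask which singularities occur at all. For many parameter spaces the answer is R. Vakil's Murphy's law \cite{Va}: every singularity defined over $\mathbb Z$ occurs, up to a smooth factor. For a component of $\B_u$ this can only be expected of reduced equidimensional singularities. We show that it is false for these too, and we find the exact lists in three classical families.

\subsection{Statement of the main result}
\label{1.2}

By a germ we mean a reduced complex analytic germ. We write $X\sim Y$ if $X\times\Co^p\cong Y\times\Co^q$ for some $p,q\geq0$. The germ of a variety at a point is equivalent in this sense to the germ at its image under any smooth morphism. We say that $X$ \emph{occurs} on a variety $\K$ if $X\sim(\K,F)$ for some point $F\in\K$. For $a,b\geq2$ put
\[
C_{a,b}:=(\{x^a=y^b\},0)\subset(\Co^2,0),\qquad \Theta:=(\Co^2/\mu_3,0),
\]
where the cube roots of unity act by scalars. Thus $\Theta$ is the cone over the twisted cubic curve.

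\begin{maintheorem}
Let $X$ be an irreducible singular germ.
\begin{itemize}
\item[\rm(i)] If $X$ is a hypersurface singularity, then it occurs on a component of some Springer fiber if and only if $X\sim C_{a,b}$ with $a,b$ coprime.
\item[\rm(ii)] If $X$ is a rational surface singularity, then it occurs on a component of some Springer fiber if and only if $X\cong\Theta$.
\item[\rm(iii)] If $X$ is a quotient singularity, then it occurs on a component of some Springer fiber if and only if $X\sim\Theta^r$ with $r\geq1$.
\end{itemize}
All these germs occur in $\Sl_n$. In particular $C_{a,b}$ occurs for $J(u)=(2m,2m,m,m)$ with $m=a+b$, and $\Theta$ occurs for $J(u)=(6,6,3,3)$.
\end{maintheorem}

For instance, no Kleinian singularity occurs on a component, whatever $\mathfrak g$ is. Neither does the plane branch $(t^4,t^6+t^7)$. These statements concern smooth equivalence, and they do not exclude weaker forms of universality, such as universality up to a retraction.

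\subsection{The Lagrangian variety attached to a component}
\label{1.3}

Let $M$ be a complex manifold of dimension $2N$ with a holomorphic $1$-form $\alpha$ such that $\omega:=d\alpha$ is symplectic. We call a reduced subvariety $L\subset M$ of pure dimension $N$ \emph{conic Lagrangian} if $\alpha$ restricts to zero on its smooth locus $L_\reg$. We use the same term for germs and for algebraic varieties.

A $1$-form $\beta$ restricts to zero on $L_\reg$ if and only if the vector field $\xi$ with $i_\xi\omega=\beta$ is tangent to $L_\reg$. In that case $\xi$ preserves the ideal of $L$, and its flow preserves $L$. This applies to $\beta=dh$ for $h$ in the ideal of $L$, and then $\xi$ is the Hamiltonian field of $h$. It also applies to $\beta=\alpha$, and then we call $\xi$ the Liouville field and denote it by $v$. Hamiltonian fields preserve $\omega$, whereas $\mathcal L_v\omega=\omega$. Hence, at a point where the field vanishes,
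\begin{equation}\label{trace}
\begin{array}{l}
\text{the linear part of a Hamiltonian field has trace $0$,}\\
\text{the linear part of $v$ has trace $N$.}
\end{array}
\end{equation}

Let $B\subset G$ be a Borel subgroup, $\mathfrak n$ the nilradical of its Lie algebra and $O$ the orbit of $u$. The variety $O\cap\mathfrak n$ has pure dimension $\frac12\dim O$ and is Lagrangian for the Kirillov--Kostant form $\omega$ (see \cite{Sp} and \cite[\S3.3]{CG}). It is stable under dilations, which scale $\omega$ with weight one. So it is conic Lagrangian, with $\alpha$ the contraction of $\omega$ with the Euler field.

Put $Y_u:=\{g\in G:g^{-1}\cdot u\in\mathfrak n\}$ and let $Z^\circ$ be the identity component of the stabilizer of $u$. Then $Y_u/B=\B_u$, while $Z^\circ\backslash Y_u$ is the preimage of $O\cap\mathfrak n$ under the \'etale covering $Z^\circ\backslash G\to O$. The groups $B$ and $Z^\circ$ are connected, so the components of these three varieties correspond to each other. For every component $\K$ of $\B_u$ we thus get smooth surjective morphisms with connected fibers
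\begin{equation}\label{model}
\K\longleftarrow Y\longrightarrow L,
\end{equation}
where $L$ is an irreducible algebraic conic Lagrangian variety.

\subsection{Outline of the proof of the main theorem}
\label{1.4}

By \eqref{model}, the ``only if'' assertions are statements about conic Lagrangian germs, and we prove them in that generality. They therefore hold for the conormal variety of any subvariety of a smooth variety as well. Restrictions on Lagrangian singularities were found by A. Givental \cite{Gi}, by C. Sevenheck and D. van Straten \cite{SvS}, who treat complete intersections, and by J.-M. Hwang \cite{H}, who treats tangent cones. The restriction in (i) is a short consequence of these classical ideas. Parts (ii) and (iii) need further arguments. For (ii) we compare the Liouville field with the determinantal equations of a rational triple point. For (iii) we show that the module of relative differentials of the quotient map is Cohen--Macaulay of codimension two.

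The ``if'' assertions rest on the following local model (Theorem \ref{th-matrix}).

\begin{theorem-nonumber}
Consider the variety of pairs $(A,B)$ of $k\times k$ matrices over $\Co[t]/(t^m)$ such that $AB=BA=0$. Every germ of a component of this variety occurs on a component of $\B_u$, where $J(u)=((2m)^k,m^k)$.
\end{theorem-nonumber}

We deduce that all the singularities of the conormal varieties of nilpotent orbits in $\gl_m$ occur in $\Sl_n$, and so do those of the punctual Hilbert schemes of the plane. The germs $C_{a,b}$ and $\Theta$ are found on the latter. A related link, between the quiver with one loop and the type $A$ example of M. Kashiwara and Y. Saito \cite{KaS}, was pointed out by P. Baumann \cite{Ba}.

Section 2 removes the smooth factors from a conic Lagrangian germ and deals with hypersurfaces. Section 3 deals with rational and quotient singularities. Section 4 contains the constructions in $\Sl_n$. The notation is listed after Section 4.

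\section{Removing the smooth factors}

\subsection{Two preliminary lemmas}
\label{2.1}

We call a conic Lagrangian germ $L\subset(\Co^{2N},0)$ \emph{minimal} if its embedding dimension is $2N$, that is, if no function vanishing on $L$ has a nonzero linear part. The first lemma is the usual splitting principle (cf. \cite{Gi,SvS}).

\begin{lemma}\label{lem-split}
A conic Lagrangian germ which is not minimal is isomorphic to $L'\times\Co$, where $L'$ is conic Lagrangian. Hence a conic Lagrangian germ of dimension $N$ and embedding dimension $e$ is the product of $\Co^{2N-e}$ and a minimal one of dimension $e-N$.
\end{lemma}

\begin{proof}
Let $h$ vanish on $L$, with $dh(0)\neq0$. Choose Darboux coordinates $p_i,q_i$ with $p_1=h$. The Hamiltonian field of $h$ is $\pm\partial/\partial q_1$ and its flow preserves $L$. Thus $L\cong L'\times\Co$, where $L'$ is the intersection of $L$ with the symplectic submanifold $\{p_1=q_1=0\}$. It is conic Lagrangian for the restriction of $\alpha$.
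\end{proof}

We say that a germ \emph{has no smooth factor} if every vector field on it vanishes at the base point. This holds for an isolated singular point, because a flow preserves the singular locus.

\begin{lemma}\label{lem-cancel}
If $X$ has no smooth factor and $X\sim Y$, then $Y\cong X\times\Co^k$ for some $k\geq0$.
\end{lemma}

\begin{proof}
Identify $X\times\Co^p$ with $Y\times\Co^q$ and let $s_1,\ldots,s_q$ be the coordinates of $\Co^q$. The $X$-component of $\partial/\partial s_j$ restricts to a vector field on $X\times\{0\}$, so it vanishes at the base point. Hence the values of the $\partial/\partial s_j$ at that point are tangent to $\{0\}\times\Co^p$, and the $ds_j$ are linearly independent on this subspace. By the implicit function theorem $Y=\{s_1=\ldots=s_q=0\}$ is isomorphic to $X\times\Co^{p-q}$.
\end{proof}

\subsection{The hypersurface case}
\label{2.2}

The argument below is a special case of the classical relation between vector fields and weighted homogeneity (cf. \cite{Sa}).

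\begin{proposition}\label{prop-hyp}
Let $X$ be an irreducible singular hypersurface germ which is equivalent to a conic Lagrangian germ. Then $X\sim C_{a,b}$ with $a,b$ coprime.
\end{proposition}

\begin{proof}
Equivalence preserves irreducibility, and also the difference between the embedding dimension and the dimension. By Lemma \ref{lem-split} we may therefore assume that $X$ is an irreducible singular conic Lagrangian curve in $(\Co^2,0)$. Let $\Ol\subset\Co\{t\}$ be its local ring inside its normalization and $\mm$ its maximal ideal. Note that $\mm^2$ contains all the series of sufficiently large order.

The Liouville field vanishes at $0$. By \cite{Se} it extends to a derivation $c(t)\partial_t$ of $\Co\{t\}$. We have $c(0)=0$, since otherwise it would lower the order of an element of minimal order in $\mm$. If also $c'(0)=0$, it would raise orders and act nilpotently on $\mm/\mm^2$, contrary to \eqref{trace}. So, after a change of parameter, $v$ is a nonzero multiple of $t\partial_t$.

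Thus $\Ol$ is stable under $t\partial_t$ and contains all the series of large order. It follows that $\Ol$ consists of the series supported on a numerical semigroup. As $\dim\mm/\mm^2=2$, this semigroup has two minimal generators, and they are coprime.
\end{proof}

\section{On rational singularities and quotient singularities}

\subsection{Rational Lagrangian surfaces}
\label{3.1}

Let $X$ be a rational surface singularity with maximal ideal $\mm$ and let $\widetilde X$ be its minimal resolution. The exceptional curves $E_i$ form a tree of smooth rational curves meeting transversally. We use the following facts.
\begin{itemize}
\item[(R1)] If $D_0$ is the fundamental cycle, then $\mm^2$ consists of the functions whose divisor on $\widetilde X$ is at least $2D_0$ \cite[Theorem 4]{A}.
\item[(R2)] If the embedding dimension is $4$, the ideal of $X$ is generated by three functions with linearly independent quadratic parts \cite[Theorem 2.1]{W}. By the Hilbert--Burch theorem they are the signed maximal minors of a $2\times3$ matrix whose rows generate the relations between them.
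\item[(R3)] Every vector field on $X$ lifts to a vector field on $\widetilde X$ tangent to each $E_i$ \cite[\S1]{BW}. Every holomorphic $1$-form on $X\setminus\{0\}$ extends to $\widetilde X$ \cite[Corollary 1.8]{KeS}.
\item[(R4)] If the tree is a chain, then $X$ is a cyclic quotient singularity, hence toric \cite[\S III.5]{BPV}.
\end{itemize}

\begin{proposition}\label{prop-surf}
Let $X\subset(\Co^4,0)$ be a conic Lagrangian germ which is a rational surface singularity, singular at $0$. Then $X\cong\Theta$.
\end{proposition}

\begin{proof}
The singular point is isolated, so $X$ is minimal by Lemma \ref{lem-split}. We distinguish two cases.

(a) \emph{The tree is a chain.} By (R4) we may choose coordinates $z_0,\ldots,z_3$ which restrict to the minimal monomial generators of a toric surface. Their weights $m_0,\ldots,m_3$, taken in order, satisfy $m_0+m_2=am_1$ and $m_1+m_3=bm_2$ with $a,b\geq2$. In the basis $m_0,m_1$ they are
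\[
m_0=(1,0),\quad m_1=(0,1),\quad m_2=(-1,a),\quad m_3=(-b,ab-1).
\]
Write $\omega=\sum_{i<j}\omega_{ij}\,dz_i\wedge dz_j$. Each weight component of $\omega$ restricts to zero on $X_\reg$, but no $dz_i\wedge dz_j$ does. So if $\omega_{ij}(0)\neq0$, the expansion of $\omega$ contains another monomial $2$-form of weight $m_i+m_j$. This gives a second expression of $m_i+m_j$ as a sum of generators, involving at least two different ones.

The weight $m_0+m_1=(1,1)$ has no second expression. Since $ab-1>a$, the only other expression of $m_0+m_2=(0,a)$ is $am_1$. Hence $\omega_{01}(0)=\omega_{02}(0)=0$. The Pfaffian of $\omega(0)$ is then $\omega_{03}(0)\omega_{12}(0)$, so $\omega_{12}(0)\neq0$.

An expression of $m_1+m_2=(-1,a+1)$ must involve $m_2$ or $m_3$. If it involves $m_2$, it is $m_1+m_2$ itself. So the second expression involves $m_3$, which forces $ab-1\leq a+1$. Thus $a=b=2$ and $X\cong\Theta$.

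(b) \emph{Some curve $E_0$ meets at least three others.} We show that this is impossible.

Let $\xi$ be a vector field on $X$. Its lift restricts to a vector field on $E_0\cong\mathbb P^1$ with at least three zeros, so it vanishes along $E_0$. It then acts on the conormal bundle of $E_0$ by a constant $c(\xi)$. If $F_w$ denotes the ideal of functions vanishing to order at least $w$ along $E_0$, we get
\[
\xi(f)-c(\xi)\,w f\in F_{w+1}\qquad\text{for all } f\in F_w .
\]
We have $F_1=\mm$, and $F_w\subset\mm^2$ for large $w$. Indeed, the exceptional part $\sum n_iE_i$ of the divisor of a function satisfies $-E_j^2\,n_j\geq n_i$ whenever $E_i$ meets $E_j$. So all the $n_j$ are large if $n_0$ is large, and (R1) applies.

Choose coordinates $z_i\in F_{w_i}$, where $1\leq w_1\leq\ldots\leq w_4$, such that the image of each $F_w$ in $\mm/\mm^2$ is spanned by the $z_i$ with $w_i\geq w$. Then
\begin{equation}\label{triang}
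\xi(z_i)\in c(\xi)\,w_iz_i+\mathrm{Span}\{z_j:w_j>w_i\}+\mm^2 .
\end{equation}
By \eqref{trace} we have $c(v)\neq0$, so the linear part of $v$ is invertible. Put $\partial_1:=\partial/\partial z_1$. As $\omega(0)$ is nondegenerate and $X$ is minimal, we obtain
\begin{equation}\label{notm2}
\alpha(\partial_1)=\omega(v,\partial_1)\notin\mm^2 .
\end{equation}

Let $h_1,h_2,h_3$ be the equations in (R2), $q_1,q_2,q_3$ their quadratic parts, and $P=(P_{jk})$ the $2\times3$ matrix. By \eqref{trace} the Hamiltonian field $\xi$ of $h_l$ has $c(\xi)=0$. By \eqref{triang} the variable $z_1$ does not appear in the linear parts of the coefficients of $\xi$. Since $dh_l=i_\xi\omega$, the form $q_l$ does not depend on $z_1$.

Now consider the relations $\sum_lP_{jl}h_l=0$. Their terms of degree two give $P(0)=0$. Applying $\partial_1$ to their terms of degree three we get $\sum_l(\partial_1P_{jl})(0)\,q_l=0$. Hence
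\begin{equation}\label{inm}
\partial_1P_{jk}\in\mm\qquad\text{for all } j,k .
\end{equation}

Write $h_l=\Delta_l(P)$, where the $\Delta_l$ are the signed minors of a generic matrix $(p_{jk})$. The conormal bundle of $U:=X\setminus\{0\}$ is generated by the $dh_l$, subject to the relations given by the rows of $P$. Differentiating the identities $\sum_lp_{j'l}\Delta_l=0$ shows that
\[
\nu_{jk}:\ dh_l\longmapsto(\partial\Delta_l/\partial p_{jk})(P)
\]
respects these relations. So $\nu_{jk}$ is a section of the normal bundle of $U$. By the chain rule, the class of $\partial_1$ in this bundle is $\sum(\partial_1P_{jk})\nu_{jk}$. Since $\alpha$ is conormal along $U$,
\[
\alpha(\partial_1)=\sum_{j,k}(\partial_1P_{jk})\,\alpha(\nu_{jk})\qquad\text{on } U .
\]
As $U$ is Lagrangian, $\beta_{jk}:=\omega(\cdot,\nu_{jk})$ is a well-defined holomorphic $1$-form on $U$, and $\alpha(\nu_{jk})=\beta_{jk}(v)$. By (R3) both $\beta_{jk}$ and $v$ extend to $\widetilde X$, and $v$ vanishes along $E_0$. Since $X$ is normal, it follows that $\alpha(\nu_{jk})\in\mm$. Together with \eqref{inm} this gives $\alpha(\partial_1)\in\mm^2$, which contradicts \eqref{notm2}.
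\end{proof}

\subsection{Rational singularities in codimension two}
\label{3.2}

The next theorem is stronger than what the main theorem requires, since it does not assume that the transversal singularity is constant along $S$.

\begin{theorem}\label{th-codim2}
Let $\K$ be a component of a Springer fiber, or an irreducible algebraic conic Lagrangian variety. Let $S$ be a component of its singular locus which has codimension two. Assume that $\K$ is normal with rational singularities at the general point of $S$. Then $(\K,s)\cong\Theta\times\Co^{\dim S}$ for general $s\in S$.
\end{theorem}

\begin{proof}
The morphisms \eqref{model} match the components of the singular loci of $\K$ and $L$. By Lemma \ref{lem-cancel} it is thus enough to treat a conic Lagrangian $L\subset M$ of dimension $N$.

Shrink $M$ so that it has \'etale coordinates $\theta_1,\ldots,\theta_{N-2},z_1,\ldots,z_{N+2}$ with $S=\{z=0\}$. Put
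\[
a_{ij}:=\omega(\partial_{z_i},\partial_{\theta_j}),\qquad \ell_j:=\sum_ia_{ij}z_i .
\]
A subvariety of an isotropic variety is isotropic \cite[Proposition 1.3.30]{CG}. Applying this to $S$, we get $d\ell_j=\omega(\cdot,\partial_{\theta_j})$ at the points of $S$. In particular these $N-2$ covectors are linearly independent.

Let $\pp$ be the ideal of $S$ in $L$. Let $E$ be a component of the exceptional divisor of the normalized blow-up of $\pp$ which dominates $S$, and let $\mu$ be the order of $\pp$ along $E$. At a general point of $E$, complete the $\theta_j$ to local coordinates $(\theta,y,\tau)$ with $E=\{\tau=0\}$. In these coordinates $z_i$, $\tau\partial_\tau z_i$ and $\partial_{\theta_j}z_i$ are divisible by $\tau^\mu$. By the chain rule so is $\tau\partial_\tau a_{ij}$. The pullback of $\omega$ is zero. Evaluating it on $(\tau\partial_\tau,\partial_{\theta_j})$ we find
\[
0\equiv\sum_ia_{ij}\,\tau\partial_\tau z_i\equiv\tau\partial_\tau\ell_j\pmod{\tau^{2\mu}} .
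\]
Since $\ell_j$ vanishes on $E$, its order along $E$ is at least $2\mu$. This holds for every such $E$, so $\ell_j$ is integral over the square of the maximal ideal of the two-dimensional local ring $\Ol_{L,S}$.

In a two-dimensional normal local ring with a rational singularity, a product of integrally closed ideals is integrally closed \cite[Theorem 7.1]{L}. Therefore $\ell_j\in\pp^2$ near a general point $s\in S$, and $d\ell_j$ vanishes on the Zariski tangent space $T_sL$. Hence $\dim T_sL\leq N+2$. Applying Lemma \ref{lem-split} $N-2$ times we get $(L,s)\cong X\times\Co^{N-2}$, with $X$ conic Lagrangian in $(\Co^4,0)$. The germ $X$ is singular and rational because $(L,s)$ is. By Proposition \ref{prop-surf}, $X\cong\Theta$.
\end{proof}

\begin{corollary}\label{cor-rat}
A rational surface singularity $X$ which is singular and occurs on a component of a Springer fiber is isomorphic to $\Theta$. A Gorenstein component with rational singularities is nonsingular in codimension two.
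\end{corollary}

\begin{proof}
Let $X\sim(\K,F)$. By Lemma \ref{lem-cancel} we have $(\K,F)\cong X\times\Co^k$, and $\K$ has this same germ at all its singular points close to $F$. By the theorem $X\times\Co^k\cong\Theta\times\Co^k$, so $X\cong\Theta$ by Lemma \ref{lem-cancel}. The second assertion holds because $\Theta$ is not Gorenstein.
\end{proof}

\subsection{The module of differentials of a quotient map}
\label{3.3}

Every quotient singularity has the form $(W/H,0)$, where $H\subset GL(W)$ is a finite group without pseudo-reflections, and it determines $H$ up to conjugacy \cite{P}. We call such a pair $(H,W)$ \emph{admissible} if $(W/H,0)$ is equivalent to a conic Lagrangian germ. We fix an $H$-invariant Hermitian form on $W$.

Let $A\subset W$ be an intersection of fixed spaces of elements of $H$ and let $H_A$ be its pointwise stabilizer. The germ of $W/H$ at the image of a general point of $A$ is equivalent to $(A^\perp/H_A,0)$, and such points exist arbitrarily close to $0$. Hence
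\begin{equation}\label{stab}
(H,W)\text{ admissible}\ \Longrightarrow\ (H_A,A^\perp)\text{ admissible}.
\end{equation}

Let $f_1,\ldots,f_e$ be minimal homogeneous generators of $\Co[W]^H$. Let $\Ol_W$ be the analytic local ring of $W$ at $0$ and $\Omega$ its module of $1$-forms. Put
\[
\M:=\Omega\Big/\sum_i\Ol_W\,df_i .
\]

\begin{lemma}\label{lem-quot}
Let $(H,W)$ be admissible, with $W^H=0$ and $d:=\dim W>0$. Then $e=2d$, the germ $X:=(W/H,0)\subset(\Co^{2d},0)$ is conic Lagrangian, and $\M$ is a Cohen--Macaulay module of codimension two.
\end{lemma}

\begin{proof}
The action of $H$ is free outside a set of codimension at least two. So a vector field on $X$ lifts to an invariant vector field on $(W,0)$, which vanishes at $0$ because $W^H=0$. Thus $X$ has no smooth factor. By Lemmas \ref{lem-split} and \ref{lem-cancel}, $L:=X\times\Co^k\subset\Co^e\times\Co^k$ is minimal conic Lagrangian for some $k$.

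Suppose that $k>0$. Contracting $\omega$ with a nonzero constant field along $\Co^k$ gives a $1$-form $\beta$ which restricts to zero on $L_\reg$ and satisfies $\beta(0)\neq0$. The germ $L$ is weighted homogeneous with positive weights. Evaluating $\beta$ on its Euler field gives a function which vanishes on $L$ and has a nonzero linear part. This contradicts minimality. Hence $k=0$ and $e=2d$.

Put $f=(f_1,\ldots,f_{2d})$ and consider the complex
\[
0\longrightarrow\Ol_W^{\,d}\xrightarrow{\ Df\ }\Ol_W^{\,2d}\xrightarrow{\ \psi\ }\Omega\longrightarrow\M\longrightarrow0,
\qquad\psi(\xi):=\omega(\xi,Df(\cdot)).
\]
It is exact at $\Omega$ because $\omega$ is nondegenerate. Where $H$ acts freely, $f$ is a Lagrangian immersion. So $Df$ is injective, and its image agrees with $\ker\psi$ outside a set of codimension at least two. Both modules are reflexive, hence they are equal.

Thus $\M$ has projective dimension at most two. It is nonzero, since no $f_i$ is linear, and its support has codimension at least two. The Auslander--Buchsbaum formula now gives the last assertion.
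\end{proof}

\subsection{Classification of the admissible pairs}
\label{3.4}

\begin{theorem}\label{th-quot}
If $(H,W)$ is admissible, then $(W/H,0)\cong\Theta^r\times\Co^k$ for some $r,k\geq0$.
\end{theorem}

\begin{proof}
We may assume that $W^H=0$ and $W\neq0$. Let $\A$ be the set of those fixed spaces of elements of $H$ which have codimension two. Let $A\in\A$. By \eqref{stab} and Lemma \ref{lem-quot}, the rational singularity $A^\perp/H_A$ is conic Lagrangian in $\Co^4$. By Proposition \ref{prop-surf} it is $\Theta$. So $H_A$ is generated by the element $g_A$ which fixes $A$ pointwise and acts on $A^\perp$ by $\zeta:=\exp(2\pi i/3)$. It is enough to show that the $g_A$ generate $H$ and that the planes $A^\perp$ are pairwise orthogonal.

(a) \emph{The elements $g_A$ generate $H$.} Let $H_1$ be the subgroup they generate, and let $\M_1\subset\M$ be the submodule generated by the differentials of the $H_1$-invariants. If the stabilizer of a point lies in $H_1$, then $W/H_1\to W/H$ is a local isomorphism at its image. So the support of $\M_1$ lies in the fixed spaces of the elements of $H\setminus H_1$, which have codimension at least three. All the associated primes of $\M$ have codimension two by Lemma \ref{lem-quot}. Hence $\M_1=0$.

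Let $\varphi$ be a homogeneous $H_1$-invariant of positive degree. We have just seen that $d\varphi\in\sum\Ol_W\,df_i$. Contract with the Euler field, average over $H_1$ and take homogeneous parts. This gives $\varphi=\sum\varphi_if_i$, with $H_1$-invariants $\varphi_i$ of smaller degree. By induction $\varphi$ is $H$-invariant. Therefore $H_1=H$.

(b) \emph{If $A\neq A'$, then $A^\perp\cap A'^\perp=0$.} Otherwise this intersection is a line $l$. The element $g_Ag_{A'}^{-1}$ is nontrivial, has determinant $1$, and fixes pointwise the subspace $A'':=(A\cap A')\oplus l$, of codimension two. As there are no pseudo-reflections, $A''\in\A$. But the nontrivial elements of $H_{A''}$ have determinant $\zeta^{\pm2}\neq1$, a contradiction.

(c) \emph{If $A\neq A'$, then $A^\perp$ and $A'^\perp$ are orthogonal.} By (b), and by \eqref{stab} applied to $A\cap A'$, we may assume that $\dim W=4$. By (b) again, the members of $\A$ are then planes meeting pairwise only at $0$.

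At every point of a plane in $\A$ all the $df_i$ vanish on its orthogonal complement. So $\M$ needs at least two generators at the generic point of this plane. The support of $\M$ has pure dimension two and lies in the locus where $H$ does not act freely. Hence it is the union of the planes in $\A$.

Since $\M$ has depth two, it equals its module of sections on the punctured spectrum of $\Ol_W$. There the planes are disjoint. So $\M$ is a direct sum indexed by $\A$, and each summand needs at least two generators. But $\M$ is a quotient of $\Omega\cong\Ol_W^{\,4}$. It follows that $\A=\{A,A'\}$.

Now $g_A$ permutes $\A$ and preserves $A$, so it preserves $A'$ and $A'^\perp$. Thus $A'^\perp$ is the sum of its intersections with the eigenspaces $A$ and $A^\perp$ of $g_A$. By (b) we conclude that $A'^\perp\subset A$.
\end{proof}

In view of \eqref{model}, the three ``only if'' assertions of the main theorem follow from Proposition \ref{prop-hyp}, Corollary \ref{cor-rat} and Theorem \ref{th-quot}.

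\section{Construction of singularities in $\Sl_n$}

\subsection{Matrices over a truncated polynomial ring}
\label{4.1}

For a smooth locally closed subvariety $O$ of a smooth variety, let $\Con(O)$ denote the closure of its conormal bundle.

Fix $m\geq1$. Put $R:=\Co[t]/(t^m)$ and let $E_k$ be the space of $k\times k$ matrices over $R$. The group $\Gamma_k:=GL_k(R)\times GL_k(R)$ acts on $E_k$ by left and right multiplication. By the Smith normal form there are finitely many orbits, and the orbit of a matrix is determined by the isomorphism class of its cokernel.

We identify $E_k$ with its dual by means of the coefficient of $t^{m-1}$ in $\mathrm{tr}(AB)$. The tangent space to the orbit of $A$ is $E_kA+AE_k$, and its annihilator is $\{B:AB=BA=0\}$. Hence the components of
\[
\Lambda:=\{(A,B)\in E_k\times E_k:\ AB=BA=0\}
\]
are the varieties $\Con(O)$, where $O$ runs over the orbits. Each of them is a cone of dimension $mk^2$.

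\begin{theorem}\label{th-matrix}
Let $O\subset E_k$ be an orbit and let $J(u)=((2m)^k,m^k)$. There is a component of $\B_u$ on which every germ of $\Con(O)$ occurs.
\end{theorem}

\begin{proof}
Let $u$ be multiplication by $t$ on $V:=(\Co[t]/(t^{2m}))^k\oplus R^k$. For $x$ in the first summand let $\bar x\in R^k$ be its reduction. For $z\in R^k$, the product $t^mz$ is a well-defined element of the first summand. Given $A,B\in E_k$, define the submodules
\[
V'(B):=\{(t^mz,Bz):z\in R^k\},\qquad V''(A):=\{(x,y)\in V:\bar x=Ay\},
\]
of dimensions $mk$ and $2mk$. The first is the graph of $B$ and the second is the preimage of the graph of $A$. So $(A,B)\mapsto(V'(B),V''(A))$ is a locally closed embedding of $E_k\times E_k$ in a product of two Grassmannians.

The inclusion $V'(B)\subset V''(A)$ means that $AB=0$. For $(x,y)\in V''(A)$ we have $t^m(x,y)=(t^mAy,0)$, so the inclusion $t^mV''(A)\subset V'(B)$ means that $BA=0$. Thus, for $(A,B)\in\Lambda$, the three spaces
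\[
V'(B),\qquad V''(A)/V'(B),\qquad V/V''(A)
\]
are $R$-modules of dimension $mk$. The first and the third are free. The second is free exactly when $t$ acts on it with the largest possible rank $(m-1)k$. This defines an open subset $\Lambda^\circ\subset\Lambda$. It contains $(0,0)$, where the second module is the summand $R^k$.

For $(A,B)\in\Lambda^\circ$, filter each of the three modules by the images of the powers of $t$. We obtain a partial flag of $V$ which depends algebraically on $(A,B)$. It has $3m$ successive quotients, each of dimension $k$ and killed by $u$. So every complete flag refining it lies in $\B_u$. The subspaces of dimensions $mk$ and $2mk$ of such a flag recover $(A,B)$. These flags therefore form a locally closed subset of $\B_u$, which is a locally trivial bundle over $\Lambda^\circ$. Its fiber is the product of $3m$ copies of the flag variety of $\Co^k$.

The cone $\Con(O)$ contains $(0,0)$, so it meets $\Lambda^\circ$. The part $\mathcal U$ of the bundle lying over $\Con(O)\cap\Lambda^\circ$ is irreducible, of dimension
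\[
mk^2+3m\,\frac{k(k-1)}2=m\,\frac{2k(2k-1)}2+m\,\frac{k(k-1)}2 .
\]
The diagram of $J(u)$ has $m$ columns of length $2k$ and $m$ columns of length $k$, so this is $\dim\B_u$ by \eqref{dim}. Being locally closed, $\mathcal U$ is open in a component of $\B_u$. Finally, a dilation moves any point of $\Con(O)$ into $\Lambda^\circ$.
\end{proof}

\subsection{Conormal varieties of nilpotent orbits}
\label{4.2}

\begin{lemma}\label{lem-trans}
Let an algebraic group $\Gamma$ act on a smooth variety $E$, and let $\iota:E'\to E$ be a morphism from a smooth variety which is transversal to all the orbits. Let $O$ be an orbit, $O':=\iota^{-1}(O)$ and $x\in E'$. Then the germs of $\Con(O')$ at the points above $x$ and the germs of $\Con(O)$ at the points above $\Gamma\cdot\iota(x)$ are the same up to equivalence.
\end{lemma}

\begin{proof}
The action map $\Gamma\times E'\to E$ is smooth, and the preimage of $O$ is $\Gamma\times O'$. Conormal bundles and closures commute with smooth base change. Hence $\Gamma\times\Con(O')\cong(\Gamma\times E')\times_E\Con(O)$. This variety is smooth over both $\Con(O')$ and $\Con(O)$.
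\end{proof}

We apply the lemma to the two maps
\[
\iota_1:\gl_m\to E_m,\ X\mapsto t-X,\qquad
\iota_2:E_2\to E_k,\ A\mapsto\mathrm{diag}(1_{k-2},A)\quad(k\geq2).
\]
The first is transversal to the orbits because $t^j-X^j\in E_m(t-X)$ for all $j$, so that $E_m=E_m(t-X)+\gl_m$. The second is transversal because the tangent space to the orbit of $\iota_2(A)$ contains every matrix whose lower right $2\times2$ block is zero.

\begin{proposition}\label{prop-nilp}
Let $O'\subset\gl_m$ be a nilpotent orbit, $m\geq2$.
\begin{itemize}
\item[\rm(i)] Every germ of $\Con(O')$ occurs on a component of $\B_u$ for $J(u)=((2m)^m,m^m)$.
\item[\rm(ii)] Assume that $O'$ is the regular orbit and that the nilpotent matrix $X$ has at most two Jordan blocks. Then, for every $k\geq2$, the germs of $\Con(O')$ above $X$ occur on a component of $\B_u$ for $J(u)=((2m)^k,m^k)$.
\end{itemize}
\end{proposition}

\begin{proof}
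For any $X\in\gl_m$, the cokernel of $t-X$ is $\Co^m/X^m\Co^m$, with $t$ acting as $X$. It has dimension $m$ exactly when $X$ is nilpotent, and then it determines the Jordan form of $X$. So $O'=\iota_1^{-1}(O)$ for an orbit $O\subset E_m$. Now (i) follows from Lemma \ref{lem-trans} and Theorem \ref{th-matrix}.

Let $O_k\subset E_k$ be the orbit of the matrices with cokernel isomorphic to $R$. In (ii) we have $O'=\iota_1^{-1}(O_m)$. Also $O_2=\iota_2^{-1}(O_k)$ for every $k\geq2$. The cokernel of $t-X$ is generated by two elements, so $t-X$ lies in the orbit of $\mathrm{diag}(1_{m-2},A)$ for some $A\in E_2$. By Lemma \ref{lem-trans}, the germs in question occur on $\Con(O_m)$ above this orbit, then on $\Con(O_2)$ above $A$, and then on $\Con(O_k)$. We conclude by Theorem \ref{th-matrix}.
\end{proof}

\subsection{The punctual Hilbert scheme}
\label{4.3}

Let $\Hi_m$ be the reduced variety of ideals of colength $m$ in $\Co[x,y]$ supported at the origin. It is irreducible by a theorem of J. Brian\c con \cite{Br}.

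\begin{proposition}\label{prop-hilb}
Let $m\geq2$ and $I\in\Hi_m$. The germ $(\Hi_m,I)$ occurs on a component of $\B_u$ for $J(u)=((2m)^m,m^m)$. If $I$ contains an element of order two, it occurs for $J(u)=((2m)^k,m^k)$ for every $k\geq2$.
\end{proposition}

\begin{proof}
Let $O'\subset\gl_m$ be the regular nilpotent orbit. Its conormal space at $X$ is the centralizer $\Co[X]$. Thus $\Con(O')\cong\mathcal C\times\Co$, where $\mathcal C$ is the closure of the set of pairs $(X,Y)$ with $X\in O'$ and $Y\in X\Co[X]$.

Let $\mathcal T$ be the variety of triples $(X,Y,w)$, where $X,Y$ are commuting nilpotent matrices and $w$ is a cyclic vector for them. It is a principal $GL_m$-bundle over $\Hi_m$ (see \cite[Theorem 1.9]{N}), hence irreducible. So the triples with $X\in O'$ are dense in it. It follows that $\mathcal T$ is the open subset of $\mathcal C\times\Co^m$ where $w$ is cyclic. Therefore $(\Hi_m,I)$ is equivalent to a germ of $\Con(O')$ above the matrix $X$ of multiplication by $x$ on $\Co[x,y]/I$.

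The number of Jordan blocks of $X$ is the colength of $I+(x)$. If $I$ contains an element of order two, this colength is at most two after a general linear change of the variables. Both assertions now follow from Proposition \ref{prop-nilp}.
\end{proof}

The next two computations belong to the classical study of $\Hi_m$ by J. Brian\c con \cite{Br} and M. Granger \cite{Gr}. We claim no novelty for them and include the proofs for completeness.

\begin{lemma}\label{lem-local}
\begin{itemize}
\item[\rm(i)] If $a,b\geq2$ and $I=(xy,\,x^a+y^b)$, then $(\Hi_{a+b},I)\sim C_{a,b}$.
\item[\rm(ii)] If $I=(x,y)^2$, then $(\Hi_3,I)\cong\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $m=a+b$. The complete intersection $Q:=\Co[x,y]/I$ has the basis $1,x,\ldots,x^a,y,\ldots,y^{b-1}$. Its space of first order deformations is the quotient of $Q^2$ by the submodule generated by $(y,ax^{a-1})$ and $(x,by^{b-1})$. Modulo this submodule the first entry of any element can be made constant, and $(0,x^a)$ is zero. Hence the family
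\[
xy=\varepsilon,\qquad
\Phi(x,y):=x^a+\sum_{i=1}^{a-1}p_ix^{a-i}+y^b+\sum_{j=1}^{b-1}q_jy^{b-j}+c=0
\]
is a versal deformation of $Q$. It is weighted homogeneous with positive weights, so we may work with its whole fibers. Let $D$ be the reduced locus of the parameters $(\varepsilon,p,q,c)$ for which the fiber is supported at a single point.

The base of this family is smooth over the base of the miniversal deformation of $Q$. So is the germ at $I$ of the Hilbert scheme of $m$ points of the plane, because the generators $x,y$ lift along any infinitesimal extension of a deformation. In this Hilbert scheme, the subschemes supported at a single point form $\Hi_m\times\Co^2$. Therefore $(\Hi_m,I)\sim(D,0)$.

If $\varepsilon=0$, the fiber meets both axes. So it is a single point only if $\Phi(x,0)=x^a$ and $\Phi(0,y)=y^b$, that is, only if all the parameters vanish.

If $\varepsilon\neq0$, the fiber is the scheme of roots of $x^b\Phi(x,\varepsilon/x)$. This is a monic polynomial of degree $m$ with constant term $\varepsilon^b$. The fiber is a single point if and only if this polynomial is $(x+s)^m$ for some $s\neq0$. Put $r:=\varepsilon/s$. Comparing coefficients, this condition reads
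\[
r^b=s^a,\quad \varepsilon=rs,\quad p_i=\binom mi s^i,\quad q_j=\binom mj r^j,\quad c=\binom ma s^a .
\]
These formulas define a map from the curve $\{s^a=r^b\}$ onto $D$. It is a closed embedding, since $p_1=ms$ and $q_1=mr$. Hence $(D,0)\cong C_{a,b}$.

(ii) Consider the open subset of $\Hi_3$ where $1,x,y$ is a basis of the quotient algebra. Its points are the commutative, associative, nilpotent products on $U:=\Co x\oplus\Co y$, and the structure constants embed it in an affine space. A nonzero product of this kind has the form $z\cdot z'=\ell(z)\ell(z')w$, where $\ell$ is a nonzero linear form and $w$ spans $\ker\ell$. Conversely, this formula always gives such a product. After rescaling $\ell$ we may take $w=\ell(y)x-\ell(x)y$, and $\ell=0$ gives the zero product. The structure constants are then, up to sign, the cubic monomials in $\ell(x),\ell(y)$, and all four of them appear. So this open subset is the cone over the twisted cubic, with vertex $I$.
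\end{proof}

\subsection{End of the proof of the main theorem}
\label{4.4}

Both ideals in Lemma \ref{lem-local} contain $xy$. By Proposition \ref{prop-hilb}, $C_{a,b}$ occurs for $J(u)=(2m,2m,m,m)$ with $m=a+b$, and $\Theta$ occurs for $J(u)=(6^k,3^k)$ for every $k\geq2$. It remains to obtain the powers of $\Theta$.

In $\Sl_n$ the components $\K^T$ of $\B_u$ are indexed by the standard Young tableaux $T$ of shape $J(u)$. Suppose that a standard tableau $T$ is obtained by placing, to the right of a standard tableau $T'$, a standard tableau $T''$ whose entries are shifted by the size of $T'$. Then $\K^T\cong\K^{T'}\times\K^{T''}$ by \cite[\S3.4]{FM}.

The diagram of $(6^k,3^k)$ has three columns of length $2k$ followed by three columns of length $k$. So the diagrams for $k=2^r,2^{r-1},\ldots,2$, placed side by side, form a Young diagram. In each of them choose a tableau such that $\Theta$ occurs on its component. Then $\Theta^r$ occurs on the component of the concatenated tableau. The main theorem is proved.

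\begin{corollary}
Let $a,b\geq2$ and $m=a+b$. If the diagram of $J(u)$ contains that of $(2m,2m,m,m)$, then $C_{a,b}$ occurs on a component of $\B_u$. In particular, if it contains the diagram of $(8,8,4,4)$, then some component of $\B_u$ is singular in codimension one.
\end{corollary}

\begin{proof}
Lemma \ref{lem-local} does not require $a,b$ to be coprime, so the claim holds for $J(u)=(2m,2m,m,m)$. If $T'$ is obtained from $T$ by deleting the largest entry, then by \cite[proof of Theorem 2.1]{FM} a nonempty open subset of $\K^T$ is a locally trivial bundle with fiber $\K^{T'}$ over a smooth base. So every germ of $\K^{T'}$ occurs on $\K^T$, and we may add the missing boxes one at a time. For the last assertion take $a=b=2$.
\end{proof}

\begin{remark}
Outside the three families of the main theorem we do not have a complete list. For example, by Lemma \ref{lem-split} every hypersurface singularity occurring on a component is equivalent to a plane curve, and all the curves $C_{a,b}$ occur. We do not know exactly which other reducible plane curves do.
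\end{remark}

\section*{Index of the notation}

\begin{itemize}
\item[\ref{1.1}\ ] $G$, $u$, $\B_u$, $J(u)$
\item[\ref{1.2}\ ] $X\sim Y$, $C_{a,b}$, $\Theta$
\item[\ref{1.3}\ ] $\alpha$, $\omega$, $v$, $L$, conic Lagrangian
\item[\ref{2.1}\ ] minimal germ, germ with no smooth factor
\item[\ref{3.3}\ ] admissible pair, $H_A$, $\Ol_W$, $\Omega$, $\M$
\item[\ref{3.4}\ ] $\A$, $g_A$
\item[\ref{4.1}\ ] $\Con(O)$, $R$, $E_k$, $\Gamma_k$, $\Lambda$
\item[\ref{4.2}\ ] $\iota_1$, $\iota_2$, $O_k$
\item[\ref{4.3}\ ] $\Hi_m$
\item[\ref{4.4}\ ] $\K^T$
\end{itemize}

\end{document}
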